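\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CA}{$C^*$-algebra}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{\delta}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}

\title{Strong unitary equivalence of full extensions\\ by cancelling an index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a unital separable \CA\ in the bootstrap class and let $B$ be a
$\sigma$-unital stable \CA\ whose corona algebra has property (P). We give a
short proof of H.~Lin's theorem that the strong unitary equivalence classes of
weakly unital full extensions in a given $KK^1$-class are parametrized by
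$K_0(B)/\{h([1_A]): h\in {\rm Hom}(K_0(A),K_0(B))\}$. The index of a
conjugating unitary is cancelled by adding a Kasparov module, which is then
absorbed. The absorption property is also proved, directly from (P).
\end{abstract}

\section{Introduction}

Let $\tau$ be a unital embedding of a \CA\ $A$ in the Calkin algebra and let
$u$ be a unitary of that algebra. One may ask whether conjugation by $u$ can be
carried out, on $\tau(A)$, by a unitary of $B(l^2)$. For $A=C(X)$ it always
can, by the work of Brown, Douglas and Fillmore \cite{BDF}. For $A=M_n$ it can
only when $n$ divides the index of $u$. Lin \cite[Theorem 3.7]{L1} found the
general obstruction for full extensions by $B=C\otimes{\cal K}$, with $C$
unital and $M(B)/B$ having property (P). It is the class of $u$ in
$K_0(B)/H_1(K_0(A),K_0(B))$, and this group counts the strong unitary
equivalence classes within the $KK^1$-class of $\tau$.

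Lin's proof constructs a unitary of prescribed index commuting with $\tau(A)$.
It builds an extension of $A\otimes C(S^1)$ from the K\"unneth formula and both
terms of the Universal Coefficient Theorem (UCT), and then applies the
classification of full extensions. The algebra $A\otimes C(S^1)$ is used again
by Xue \cite{X} and, for ideals with continuous scale, by Gabe, Lin and Ng
\cite{GLN}. For separable $B$ the theorem can also be deduced from Skandalis'
six-term exact sequence for the strong Ext-group \cite{Sk}; see also \cite{GR},
and \cite{BD} for $B={\cal K}$. Manuilov and Thomsen \cite{MT} prove that
sequence from the existence of an absorbing trivial extension $\alpha$ and the
duality $K_1(\alpha(A)'\cap M(B)/B)\cong KK(A,B)$ of \cite{Th}. On this route,
as on Lin's, an absorption theorem is needed to pass from stable equivalence to
actual equivalence.

Our starting point is the classical argument for $A=C(X)$. Add to $\tau$ an
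infinite multiple of a point evaluation. This summand is absorbed by $\tau$ and
commutes with every unitary $f$. If $f$ has index opposite to that of $u$, then
$u\oplus f$ lifts to a unitary. We observe that $f$ need not commute with a
representation. It is enough that it \emph{intertwine two} unital
representations $\phi_0,\phi_1$ modulo $B$, since both are absorbed. Such a
triple $(\phi_0,\phi_1,f)$ is just a Kasparov module. Writing $\approx$ for
strong unitary equivalence, the hard direction of the theorem becomes
$$
\ad u\circ\tau\ \approx\ (\ad u\circ\tau)\oplus\bar\phi_0
\ =\ \ad(u\oplus f)\circ(\tau\oplus\bar\phi_1)
\ \approx\ \tau\oplus\bar\phi_1\ \approx\ \tau .
$$
No commuting unitary is constructed. We need neither $A\otimes C(S^1)$, nor
duality, nor the strong Ext-group, nor $K_1$-injectivity of $M(B)/B$. From the
UCT we use only that each homomorphism $K_0(A)\to K_0(B)$ comes from $KK(A,B)$.

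Section 3 proves the theorem, for all $\sigma$-unital stable $B$ with (P), from
the absorption property. That property is known (\cite{EK},
\cite[Theorem 2.17]{L2}, \cite{KN}), and a reader who accepts it may stop
there. We prove it in Section 4 so that no result of \cite{L1} or \cite{L2} is
assumed. Our comparison above is with the proofs in \cite{L1}, \cite{MT} and
\cite{X}. We have not compared the argument with the details of the unpublished
preprint \cite{Sk}, and claim no priority over it.

\section{Preliminaries}

Throughout, $A$ is a unital separable amenable \CA, $B\neq0$ is a
$\sigma$-unital stable \CA, and $\pi:M(B)\to Q=M(B)/B$ is the quotient map,
applied entrywise to matrices. We write $\ad u(x)=u^*xu$.

\begin{Def}
An \emph{extension} is a homomorphism $\tau:A\to Q$. It is \emph{weakly unital}
if $\tau(1)=1$, and \emph{full} if $\tau(a)$ generates $Q$ as a closed ideal
for each $a\neq0$. A full extension is injective, that is, essential. We say
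that $Q$ has \emph{property} (P) if every full $b\in Q$ satisfies $ybz=1$ for
some $y,z\in Q$.
\end{Def}

\begin{Def}
We also consider homomorphisms $A\to M_n(Q)$, so that $\oplus$ can denote the
block diagonal sum. We write $\sigma\sim\tau$ (\emph{unitary equivalence}) if
$\ad v\circ\sigma=\tau$ for a rectangular matrix $v$ over $Q$ with
$vv^*=\sigma(1)$ and $v^*v=\tau(1)$. We write $\sigma\approx\tau$
(\emph{strong unitary equivalence}) if $\ad\pi(U)\circ\sigma=\tau$ for a
rectangular matrix $U$ over $M(B)$ with $U^*U=1$ and $UU^*=1$. Both are
equivalence relations compatible with $\oplus$, and $\approx$ implies $\sim$.

A \emph{representation} is a homomorphism $\phi:A\to M_n(M(B))$, and
$\bar\phi=\pi\circ\phi$. As $B$ is stable, we may fix a unital representation
$\lambda:A\to B(l^2)\subset M(B)$, and isometries $t_1,t_2,\dots\in M(B)$ with
$\sum t_nt_n^*=1$ strictly. There are also unitary rows of every finite length
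over $M(B)$.
\end{Def}

\begin{Def}
Following \cite{L1}, put
$$
H_1(K_0(A),K_0(B))=\{h([1_A]):h\in{\rm Hom}(K_0(A),K_0(B))\}.
$$
This is a subgroup of $K_0(B)$, which we abbreviate to $H_1$. For
$z\in KK^1(A,B)$, let ${\cal T}_s^1(z)$ be the set of strong unitary
equivalence classes of weakly unital full extensions with class $z$.
\end{Def}

\begin{NN}\label{facts}
We use the following standard facts, for which \cite{B} is a reference.
\begin{enumerate}
\item[(a)] $K_*(M(B))=0$, so the index map identifies $K_1(Q)$ with $K_0(B)$
\cite[12.2]{B}. Conjugating by a unitary row, one sees that each class is $[u]$
for a unitary $u\in Q$.

\item[(b)] ${\cal E}\oplus B\cong B$ for every countably generated Hilbert
$B$-module ${\cal E}$. This is Kasparov's stabilization theorem
\cite[13.6.2]{B} for stable $B$.

\item[(c)] $KK^1(A,B)={\rm Ext}(A,B)$. Thus $[\sigma]=[\tau]$ if and only if
$\sigma\oplus\bar\psi\sim\tau\oplus\bar\phi$ for some representations
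$\phi,\psi:A\to M(B)$, not necessarily unital \cite[15.6, 17.6, 18.5]{B}.

\item[(d)] If $A$ is in the bootstrap class ${\cal N}$, every homomorphism
$K_0(A)\to K_0(B)$ is induced by an element of $KK(A,B)$ (\cite{RS},
\cite[23.1.1]{B}).
\end{enumerate}
\end{NN}

The absorption property is the following statement, proved in Section 4.

\begin{Prop}\label{abs}
Suppose that $Q$ has property {\rm (P)}. Then $\tau\oplus\bar\phi\approx\tau$
for every weakly unital full extension $\tau$ and every unital representation
$\phi$.
\end{Prop}

\section{Strong unitary equivalence}

The first lemma only unwinds the definition of $KK(A,B)$.

\begin{Lem}\label{cycle}
Let $A\in{\cal N}$ and $\xi\in H_1$. There are unital representations
$\phi_0,\phi_1:A\to M(B)$ and a unitary $f\in Q$ such that
$\ad f\circ\bar\phi_1=\bar\phi_0$ and $[f]=\xi$.
\end{Lem}

\begin{proof}
By \ref{facts}(d), $\xi=x_*([1_A])$ for some $x\in KK(A,B)$. Represent $x$ by a
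Kasparov module. It consists of actions $\phi_i$ of $A$ on countably generated
Hilbert $B$-modules ${\cal E}_i$ and an adjointable
$F:{\cal E}_0\to{\cal E}_1$ such that
$$
F\phi_0(a)-\phi_1(a)F,\qquad (F^*F-1)\phi_0(a),\qquad (FF^*-1)\phi_1(a)
$$
are compact for all $a\in A$. Compress by the projections $\phi_i(1)$, and add
the degenerate module given by $\lambda$, $\lambda$ and $1:B\to B$. Neither
step changes $x$ \cite[17.5]{B}. Now the $\phi_i$ are unital, and by
\ref{facts}(b) we may take ${\cal E}_0={\cal E}_1=B$. So $f=\pi(F)$ is a
unitary with $f\bar\phi_0(a)=\bar\phi_1(a)f$. Finally, $x_*([1_A])$ is the
class in $KK({\mathbb C},B)=K_0(B)$ of the same module with the action
restricted to ${\mathbb C}1_A$. That class is the index of $f$
\cite[17.5]{B}.
\end{proof}

The case $B=C\otimes{\cal K}$, with $C$ unital, of the next theorem is
Theorem 3.7 of \cite{L1}.

\begin{thm}\label{main}
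Let $A$ be a unital separable \CA\ in ${\cal N}$, and let $B$ be a
$\sigma$-unital stable \CA\ such that $Q=M(B)/B$ has property {\rm (P)}. Let
$\tau:A\to Q$ be a weakly unital full extension.

{\rm (1)} For a unitary $u\in Q$, the extensions $\ad u\circ\tau$ and $\tau$
are strongly unitarily equivalent if and only if $[u]\in H_1(K_0(A),K_0(B))$.

{\rm (2)} Sending the coset of $[u]$ to the class of $\ad u\circ\tau$ defines a
bijection
$$
\kappa:K_0(B)/H_1(K_0(A),K_0(B))\to{\cal T}_s^1([\tau]).
$$
\end{thm}

\begin{proof}
(1) Suppose that $[u]\in H_1$. Take $\phi_0,\phi_1,f$ from Lemma \ref{cycle}
with $[f]=-[u]$. Then $[u\oplus f]=0$ in $K_1(Q)$. By the definition of $K_1$,
some $u\oplus f\oplus1_m$ is connected to $1$, so it lifts to a unitary matrix
over $M(B)$. Replace $f$ by $f\oplus1_m$ and add $m$ copies of $\lambda$ to
each $\phi_i$. Then
$$
\ad u\circ\tau\ \approx\ (\ad u\circ\tau)\oplus\bar\phi_0
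\ =\ \ad(u\oplus f)\circ(\tau\oplus\bar\phi_1)
\ \approx\ \tau\oplus\bar\phi_1\ \approx\ \tau .
$$
The middle equivalence holds because $u\oplus f$ lifts. The other two are
Proposition \ref{abs}, for the weakly unital full extensions $\ad u\circ\tau$
and $\tau$.

Conversely, suppose that $\ad\pi(U)\circ\ad u\circ\tau=\tau$ with $U\in M(B)$
unitary. Then $v=u\pi(U)$ commutes with $\tau(A)$, and $[v]=[u]$ by
\ref{facts}(a). For a projection $p\in M_n(A)$, consider the unitary
$$
\tau(p)(v\otimes1_n)+1-\tau(p)\in M_n(Q).
$$
It depends continuously on $p$, respects direct sums, and is $1$ for $p=0$. So
it defines a homomorphism $K_0(A)\to K_1(Q)=K_0(B)$ taking $[1_A]$ to $[v]$.
Hence $[u]\in H_1$. (This direction is essentially
\cite[Proposition 3.4]{L1}.)

(2) Each $\ad u\circ\tau$ is weakly unital and full, and has class $[\tau]$.
Applying (1) to $\ad u_1\circ\tau$ and the unitary $u_1^*u_2$ gives
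$$
\ad u_2\circ\tau\approx\ad u_1\circ\tau\iff[u_2]-[u_1]\in H_1 .
$$
With \ref{facts}(a), this shows that $\kappa$ is well defined and injective.

Let $\sigma$ be weakly unital and full with $[\sigma]=[\tau]$, and take
$\phi,\psi$ as in \ref{facts}(c). By \ref{facts}(b),
$\phi(1)B\oplus B\cong B$. That is, there is a column $V$ over $M(B)$ with
$V^*V=1$ and $VV^*=\phi(1)\oplus1$. The representation
$\rho=\ad V\circ(\phi\oplus\lambda)$ is unital, so
$\tau\oplus\bar\phi\oplus\bar\lambda\sim\tau\oplus\bar\rho\approx\tau$ by
Proposition \ref{abs}. The same applies to $\sigma$ and $\psi$. Therefore
$$
\tau\ \sim\ \tau\oplus\bar\phi\oplus\bar\lambda\ \sim\
\sigma\oplus\bar\psi\oplus\bar\lambda\ \sim\ \sigma .
$$
Since $\tau(1)=\sigma(1)=1$, this says that $\sigma=\ad u\circ\tau$ for a
unitary $u\in Q$. Thus $\kappa$ is surjective.
\end{proof}

As in \cite{L1}, one obtains the following.

\begin{Cor}
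Let $A$ and $B$ be as in Theorem \ref{main}. Suppose that some homomorphism
$K_0(A)\to{\mathbb Z}$ takes $[1_A]$ to $1$, as happens when $A$ is
commutative. Then unitarily equivalent weakly unital full extensions are
strongly unitarily equivalent.
\end{Cor}

\begin{proof}
Composing with the homomorphisms ${\mathbb Z}\to K_0(B)$ shows that
$H_1=K_0(B)$.
\end{proof}

\section{Absorption}

In this section $Q$ has property (P) and $\tau$ is weakly unital and full. Put
$E=\pi^{-1}(\tau(A))$ and $q=\tau^{-1}\circ\pi:E\to A$. Then $q$ is a unital
surjection with kernel $B$.

The method is that of Voiculescu's theorem, as developed by Arveson \cite{Ar},
Kasparov \cite{K}, Kirchberg, and Elliott and Kucerovsky \cite{EK}. Lemma
\ref{exc} is a form of excision \cite{AAP}, and cones like the one in Lemma
\ref{cone} appear in \cite{KR}. Property (P) supplies isometries at once, so we
do not need to pass through purely large extensions.

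\begin{Lem}\label{exc}
Let $\omega$ be a pure state of $A$, let ${\cal F}\subset A$ be finite and let
$\dt>0$. There is an isometry $s\in Q$ with
$\|s^*\tau(a)s-\omega(a)1\|\le2\dt$ for all $a\in{\cal F}$.
\end{Lem}

\begin{proof}
Since $\omega$ is pure, $\ker\omega=L+L^*$, where $L=\{l:\omega(l^*l)=0\}$
\cite[3.13.6]{P}. Write $a-\omega(a)1=l_a+m_a^*$ with $l_a,m_a\in L$, and put
$d=\sum_{a\in{\cal F}}(l_a^*l_a+m_a^*m_a)$. As $\omega(d)=0$, the element $d$
is not invertible, so $g=(\dt^2-d)_+\neq0$. By fullness and (P), some
$r=\tau(g)z$ is left invertible. Then $s=r(r^*r)^{-1/2}$ is an isometry in
$\tau(g)Q$. From $gdg\le\dt^2g^2$ we get $s^*\tau(d)s\le\dt^2$. Hence
$\|\tau(l_a)s\|\le\dt$ and $\|\tau(m_a)s\|\le\dt$, which gives the estimate.
\end{proof}

\begin{Lem}\label{cone}
Let $\psi:A\to B$ be completely positive. For all finite sets $X\subset E$ and
$Y\subset B$ and every $\ep>0$, there is $v\in B$ such that
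$$
\|v^*xv-\psi(q(x))\|<\ep\quad(x\in X),\qquad\|yv\|<\ep\quad(y\in Y).
$$
\end{Lem}

\begin{proof}
Let ${\cal C}$ be the set of completely positive maps $A\to B$ for which the
first estimate can be achieved for all $X$ and $\ep$. For such a map the second
estimate comes for free: add the elements $y^*y\in\ker q$ to $X$ and decrease
$\ep$.

The set ${\cal C}$ is closed under positive multiples and pointwise norm
limits. It is also closed under sums. Indeed, having chosen $v_1$ for $\psi_1$,
choose $v_2$ for $\psi_2$ with $Y=v_1^*X\cup v_1^*X^*$. Then $v_1^*xv_2$ and
$v_2^*xv_1$ are small, so $v_1+v_2$ serves for $\psi_1+\psi_2$.

We claim that ${\cal C}$ contains every map
\begin{equation}\label{elem}
\theta(a)=\sum_{i,j=1}^k\omega(a_i^*aa_j)\,b_i^*b_j
\qquad(\omega\mbox{ a state of }A,\ a_j\in A,\ b_j\in B).
\end{equation}
By the Krein--Milman theorem and the closure properties just noted, we may
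assume that $\omega$ is pure. Apply Lemma \ref{exc} to the elements
$a_i^*q(x)a_j$ with $x\in X$. Lift $s$ to $S\in M(B)$, lift $a_j$ to
$x_j\in E$, and put $v_n=\sum_jx_jSt_nb_j\in B$. Then
$$
v_n^*xv_n-\theta(q(x))=\sum_{i,j}b_i^*t_n^*
\bigl(S^*x_i^*xx_jS-\omega(a_i^*q(x)a_j)1\bigr)t_nb_j .
$$
Since $bt_n\to0$ for $b\in B$, we have
$\limsup_n\|t_n^*mt_n\|\le\|\pi(m)\|$ for $m\in M(B)$. So the norm of the
displayed element has upper limit at most $2\dt(\sum_j\|b_j\|)^2$. As $\dt$ is
arbitrary, the claim follows.

Since $A$ is amenable, $\psi$ is a pointwise norm limit of compositions
$\beta\circ\alpha$ of completely positive maps $\alpha:A\to M_k$ and
$\beta:M_k\to B$. By Stinespring's theorem,
$\alpha(a)=[\langle\rho(a)\xi_j,\xi_i\rangle]_{i,j}$ for a unital Hilbert space
representation $\rho$ and vectors $\xi_1,\dots,\xi_k$. Splitting $\rho$ into
cyclic summands shows that $\alpha$ is a limit of finite sums of maps
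$a\mapsto[\omega(a_i^*aa_j)]_{i,j}$, with $\omega$ a state. The matrix
$[\beta(e_{ij})]\in M_k(B)$ is positive, so
$\beta(e_{ij})=\sum_{r=1}^kb_{ri}^*b_{rj}$ for some $b_{ri}\in B$. Hence
$\beta\circ\alpha$ is a limit of finite sums of maps (\ref{elem}), and
$\psi\in{\cal C}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{abs}]
Conjugating by a unitary row, we may assume that $\phi$ takes values in $M(B)$.
Let $\Phi(a)=\sum_nt_n\phi(a)t_n^*$ be its infinite repeat. We first find an
isometry $S\in M(B)$ with $\ad\pi(S)\circ\tau=\bar\Phi$.

Choose $x_1=1,x_2,\dots\in E$ such that the elements $a_k=q(x_k)$ are dense in
$A$, and let $h\in B$ be strictly positive. There are positive $d_n\in B$ with
$\sum d_n^2=1$ strictly and $\sum_n\|[d_n,\Phi(a_k)]\|<\infty$ for each $k$.
They are the square roots of the successive differences of a suitable
quasicentral approximate unit \cite[\S1]{Ar}. Since
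$d_n\Phi(a_k)d_n=\Phi(a_k)d_n^2+[d_n,\Phi(a_k)]d_n$, the sum
$\sum_nd_n\Phi(a_k)d_n$ converges strictly to an element of $\Phi(a_k)+B$.

Apply Lemma \ref{cone} successively to the maps $d_n\Phi(\cdot)d_n$. We obtain
$v_n\in B$ such that, for $k\le n$ and $m<n$, each of
$$
v_n^*x_kv_n-d_n\Phi(a_k)d_n,\qquad v_m^*x_kv_n,\qquad v_n^*x_kv_m,\qquad hv_n
$$
has norm less than $4^{-n}$. Put $S_N=\sum_{n\le N}v_n$. Taking $k=1$ gives,
for $0\le M<N$,
$$
\Bigl\|(S_N-S_M)^*(S_N-S_M)-\sum_{M<n\le N}d_n^2\Bigr\|
\le\sum_{n>M}(2n-1)4^{-n}\le\frac59 .
$$
So $\{S_N\}$ is bounded and $\{S_Nb\}$ is Cauchy for each $b\in B$. The
sequence $\{hS_N\}$ is Cauchy too. Hence $S_N$ converges strictly to some
$S\in M(B)$, and $\|S^*S-1\|\le5/9$. For fixed $k$, the sequence
$$
S_N^*x_kS_N-\sum_{n\le N}d_n\Phi(a_k)d_n
$$
converges in norm in $B$, because its $N$th increment has norm at most
$(2N-1)4^{-N}$ when $N\ge k$. Thus $S^*x_kS-\Phi(a_k)\in B$ for all $k$. In
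particular $S^*S-1\in B$, so replacing $S$ by the isometry $S(S^*S)^{-1/2}$
does not change $s=\pi(S)$. By density, $s^*\tau(a)s=\bar\Phi(a)$ for all
$a\in A$.

Expanding $c^*c$ for $c=\tau(a)s-s\bar\Phi(a)$ now gives $c=0$, so $s$
intertwines $\bar\Phi$ and $\tau$. The shift $T=\sum_nt_{n+1}t_n^*$ is an
isometry commuting with $\Phi(A)$, and $TT^*=1-t_1t_1^*$. Hence the row
$$
U=\bigl(\,1-SS^*+STS^*,\ \ St_1\,\bigr)
$$
is unitary. The first entry of $\pi(U)$ commutes with $\tau(A)$, and the second
satisfies $\tau(a)\pi(St_1)=\pi(St_1)\bar\phi(a)$. Therefore
$\ad\pi(U)\circ\tau=\tau\oplus\bar\phi$.
\end{proof}

\end{document}
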